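\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{say}[thm]{}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
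\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title[Automorphisms of spaces of rational curves]{On automorphisms of spaces of rational curves on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a complex flag manifold $Y=G/P$, and consider the space $\cR_\beta(Y)$ of holomorphic maps $\P^1\to Y$ of a given class $\beta$. We construct complete algebraic vector fields that span the tangent bundle of the subspace of based maps. We deduce that $\cR_\beta(Y)$ is elliptic in the sense of Gromov, and hence Oka. This answers Hanysz's question on mapping spaces for rational curves on every flag manifold. We also prove that the space of rational maps of degree $d\geq 1$, and the moduli spaces of framed monopoles with maximal symmetry breaking, have the algebraic density property. The monopole spaces have the algebraic Hamiltonian density property as well.
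\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected semisimple complex algebraic group, let $P\subset G$ be a parabolic subgroup, and let $Y=G/P$ be the associated flag manifold, with base point $o=eP$. Let $\beta\in {\rm H}_2(Y,\Z)$ be the class of a nonconstant morphism $\P^1\to Y$. The morphisms of class $\beta$ form a smooth quasi-projective variety $\cR_\beta(Y)$. A morphism $f$ is \emph{based} if $f(\infty)=o$, and we write $\cR^*_\beta(Y)$ for the subvariety of based morphisms.

Two cases are classical. When $Y=\P^1$ we get the space $\Rat_d$ of rational maps of degree $d$, which is the complement of the resultant hypersurface in $\P^{2d+1}$. When $P=B$ is a Borel subgroup, $\cR^*_\beta(G/B)$ is the moduli space of framed monopoles on $\mathbb{R}^3$ of charge $\beta$ with maximal symmetry breaking (\cite{Do84}, \cite{Ja98}). We call it a \emph{monopole space}. It is an affine variety, and it carries an algebraic symplectic form (\cite{AH88}, \cite{FKMM99}).

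Our aim is to show that these spaces are flexible as complex manifolds, and to explain this by means of their automorphisms. A \emph{dominating spray} on a complex manifold $X$ is a holomorphic map $s:E\to X$, defined on a holomorphic vector bundle $E$ over $X$, such that $s(0_x)=x$ and $s_{|E_x}$ is a submersion at $0_x$ for every $x\in X$. A manifold that has one is called \emph{elliptic}. By a theorem of Gromov, elliptic manifolds are Oka (\cite{Gr89}, see also \cite{Fo17}). The converse holds for Stein manifolds, but not in general (\cite{Ku24}).

In \cite[Section 2.2]{Ha15}, Hanysz asked whether the space of holomorphic maps from a compact complex manifold to an Oka manifold is again Oka, and singled out $\Rat_d$ as the first case to be understood. For $d\leq 2$ this space is homogeneous. Xie proved that $\Rat_3$ is elliptic (\cite[Theorem 1.3]{Xi26}). An, Du, Guo, Wang and Xie then proved that $\Rat_d$ and its based version are Oka and elliptic for every $d$ (\cite[Proposition 4.4]{ADGWX26}). They find a dense open subset that is Oka and apply an extension theorem, a method that does not produce automorphisms.

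\begin{say}{\bf Dressing transformations.}\label{intro_dressing}
The automorphisms that we use are easiest to describe when $Y=\P^1$. A based map of degree $d$ is a fraction $p/q$, where $q$ is monic of degree $d$, $\deg p<d$, and $p$ is a unit of the algebra $\C[z]/(q)$. Every polynomial $h$ gives a flow
$$
q\ \mapsto\ q, \qquad p\ \mapsto\ e^{th}p \mod q,
$$
defined for all $t\in\C$. These are the flows of the integrable system of Atiyah and Hitchin (\cite{AH88}), and they sweep out the fibers of $f\mapsto f^*(\infty)$. We may replace $\infty$ with any point of the target other than the base point. So there is a whole family of such fibrations, and their fibers together reach every tangent direction.

For a general flag manifold, the choice of that point becomes the choice of a parabolic subgroup $Q$ opposite to $P$. We act on $f$ by an entire function with values in the Levi subgroup $P\cap Q$. This creates an essential singularity at infinity, which we remove by an entire function with values in the unipotent radical of $Q$. This is an instance of the dressing method of soliton theory (see \cite{SW85}). Here the Birkhoff factorization takes place in a unipotent group, where it always exists, and for this reason the flows are complete.
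\end{say}

Throughout, a holomorphic vector field is called \emph{complete} if its flow exists for all complex times. The flow of a complete algebraic vector field need not be algebraic.

\begin{thm}\label{main_elliptic}
Let $Y$ be a flag manifold, and let $\beta$ be the class of a nonconstant morphism $\P^1\to Y$.
\begin{itemize}
\item[(i)] Finitely many complete algebraic vector fields span the tangent space of $\cR^*_\beta(Y)$ at every point.
\item[(ii)] The manifolds $\cR^*_\beta(Y)$ and $\cR_\beta(Y)$ are elliptic, and hence Oka.
\item[(iii)] The group of biholomorphisms of $\cR^*_\beta(Y)$ acts $m$-transitively for every $m\geq 1$.
\end{itemize}
\end{thm}

Some hypothesis on the target is needed: the answer to Hanysz's question is already negative for rational curves on a del Pezzo surface (Remark~\ref{delPezzo}).

In the two classical cases we can say much more. A smooth affine variety $X$ has the \emph{algebraic density property} if its complete algebraic vector fields generate the Lie algebra $\Vect(X)$ of all algebraic vector fields (\cite{Va01}).

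\begin{thm}\label{main_density}
The following varieties have the algebraic density property:
\begin{itemize}
\item[(i)] the monopole spaces $\cR^*_\beta(G/B)$, for every $G$ and every nonzero charge $\beta$;
\item[(ii)] the spaces $\Rat_d$, for every $d\geq 1$.
\end{itemize}
\end{thm}

For the homogeneous spaces $\Rat_1$ and $\Rat_2$, see \cite{TV00} and \cite{DDK10}. For $d\geq 3$, as far as we know, not even the transitivity of the biholomorphism group of $\Rat_d$ had been established. Theorem~\ref{main_density} makes Anders\'en--Lempert theory available on these spaces. For instance, the results of \cite{Va00} and \cite{AFRW16} say that every connected Stein manifold with the density property satisfies the three conclusions below.

\begin{Corollary}
Let $X$ be one of the varieties in Theorem~\ref{main_density}, and set $n=\dim X$. Then the group of biholomorphisms of $X$ acts $m$-transitively for every $m$, every point of $X$ has an open neighborhood biholomorphic to $\C^n$, and every Stein manifold of dimension less than $n/2$ admits a proper holomorphic embedding in $X$.
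\end{Corollary}

There is also a symplectic version. Call a regular function on a smooth affine symplectic variety \emph{complete} if its Hamiltonian vector field is complete. The variety has the \emph{algebraic Hamiltonian density property} if the complete functions generate the ring of regular functions as a Lie algebra under the Poisson bracket. Known examples include the Calogero--Moser spaces (\cite{AH25}) and the cotangent bundles of smooth flexible affine varieties (\cite{HK26}).

\begin{thm}\label{main_hamiltonian}
Every monopole space $\cR^*_\beta(G/B)$ has the algebraic Hamiltonian density property.
\end{thm}

In Section~\ref{dressing} we construct the dressing flows. In Section~\ref{elliptic} we show that they span the tangent bundle, and prove Theorem~\ref{main_elliptic}. Section~\ref{monopoles} deals with monopole spaces, and contains the proofs of Theorems~\ref{main_density}(i) and~\ref{main_hamiltonian}. The space $\Rat_d$ is treated in Section~\ref{rational}.

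\section{Spaces of rational curves and the dressing flows}\label{dressing}

We fix $Y$ and $\beta$, and abbreviate $\cR=\cR_\beta(Y)$ and $\cR^*=\cR^*_\beta(Y)$. The coordinate on $\C=\P^1\setminus\{\infty\}$ is $z$. Lie algebras are denoted by gothic letters, and $\zeta\cdot y\in T_yY$ is the infinitesimal action of $\zeta\in\fg$ at $y\in Y$. We write $\O(X)$ for the ring of regular functions on a variety $X$.

\begin{say}{\bf Based maps.}\label{based}
Since $T_Y$ is globally generated, ${\rm H}^1(\P^1,f^*T_Y(-\infty))=0$ for every $f\in\cR$. Hence $\cR$ and $\cR^*$ are smooth, and
$$
T_f\cR^*\ =\ {\rm H}^0\big(\P^1,f^*T_Y(-\infty)\big).
$$
The dimension of this space is $\deg f^*T_Y$. It is at least $2$, because $df:T_{\P^1}\to f^*T_Y$ is nonzero. The variety $\cR$ is irreducible by \cite{Th98}. As complex manifolds, $\cR$ and $\cR^*$ parametrize holomorphic families of maps and of based maps. We denote by $\ev:\cR\to Y$ the evaluation at $\infty$.
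\end{say}

\begin{say}{\bf Opposite parabolic subgroups.}\label{opposite}
Let $Q\subset G$ be a parabolic subgroup opposite to $P$. Then $Q=L\ltimes U$, where $L=P\cap Q$ is a Levi subgroup of both $P$ and $Q$, and $U$ is the unipotent radical of $Q$. The map $u\mapsto u\cdot o$ identifies $U$ with the open $Q$-orbit $\Omega_Q\subset Y$. Consequently the action of $U$ gives an isomorphism
\begin{equation}\label{trivialization}
U\times\cR^*\ \cong\ \ev^{-1}(\Omega_Q).
\end{equation}
In particular $\cR^*$ is irreducible. Near $\infty$, a based map can be written uniquely as
$$
f(z)=u_f(z)\cdot o,\qquad u_f(z)\in U,\quad u_f(\infty)=e.
$$
The Taylor coefficients of $u_f$ at $\infty$ are regular functions on $\cR^*$, and they separate points.

Since $\Omega_Q$ is affine, its complement $D_Q$ is a divisor, which every nonconstant map $\P^1\to Y$ meets. For $f\in\cR^*$, the divisor $f^*D_Q$ is supported in $\C$, and has degree $k=\beta\cdot D_Q>0$. This defines a morphism
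$$
\pi_Q:\ \cR^*\longrightarrow {\rm Sym}^k(\C),\qquad f\mapsto f^*D_Q.
$$
\end{say}

\begin{Lemma}\label{factorization}
Let $U$ be a unipotent complex algebraic group, and let $\gamma:\{R<|z|<\infty\}\to U$ be holomorphic. There is a unique factorization $\gamma=\gamma_+\gamma_-$ in which $\gamma_+:\C\to U$ is entire, $\gamma_-:\{R<|z|\leq\infty\}\to U$ is holomorphic, and $\gamma_-(\infty)=e$. If $\gamma$ depends holomorphically on parameters, then so do $\gamma_+$ and $\gamma_-$.
\end{Lemma}

\begin{proof}
If $\gamma_+\gamma_-=\gamma'_+\gamma'_-$, then $\gamma_+^{-1}\gamma_+'=\gamma_-(\gamma_-')^{-1}$ is a holomorphic map from $\P^1$ to the affine variety $U$, with value $e$ at $\infty$. So it is identically $e$, and uniqueness follows.

For a vector group, the factorization is given by the Laurent expansion, and is holomorphic in parameters by the Cauchy formula. In general we use induction on $\dim U$. Take a nontrivial central vector subgroup $C\subset U$, and a morphism of varieties $\sigma:U/C\to U$ that is a section of the projection and satisfies $\sigma(e)=e$. Factor the image of $\gamma$ in $U/C$ as $\bar\gamma_+\bar\gamma_-$. Then $\sigma(\bar\gamma_+)^{-1}\gamma\,\sigma(\bar\gamma_-)^{-1}$ takes values in $C$, so it factors as $c_+c_-$. Set $\gamma_+=\sigma(\bar\gamma_+)c_+$ and $\gamma_-=c_-\sigma(\bar\gamma_-)$.
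\end{proof}

For a $\fg$-valued function $\zeta$ that is meromorphic at $\infty$, we write $[\zeta]_+\in\fg[z]$ for its polynomial part. Thus $\zeta-[\zeta]_+$ vanishes at $\infty$.

\begin{Proposition}\label{flows}
Let $Q=L\ltimes U$ be opposite to $P$, and let $\xi\in\fl[z]$. The formula
\begin{equation}\label{field}
V_\xi(f)(z)\ =\ \big[\Ad(u_f)\xi\big]_+(z)\cdot f(z),\qquad z\in\C,
\end{equation}
defines a complete algebraic vector field $V_\xi$ on $\cR^*$, tangent to the fibers of $\pi_Q$. Its flow at time $t$ sends $f$ to the unique based map whose restriction to $\C$ has the form $v\exp(t\xi)f$ with $v:\C\to U$ entire.
\end{Proposition}

\begin{proof}
Let $\ell:\C\to L$ and $v:\C\to U$ be entire, and let $f$ be a based map. The function $\gamma=\ell u_f\ell^{-1}$ is holomorphic in a punctured neighborhood of $\infty$, and takes values in $U$. Since $L$ fixes $o$, we have $v\ell f=v\gamma\cdot o$ there. Therefore $v\ell f$ extends to a based map if and only if $v\gamma$ extends holomorphically to $\infty$ with value $e$. By Lemma~\ref{factorization}, this happens for exactly one $v$, namely $v=\gamma_+^{-1}$. Denote the resulting based map by $\ell*f$.

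Since $L$ normalizes $U$, uniqueness gives $\ell_1*(\ell_2*f)=(\ell_1\ell_2)*f$. The based map $\exp(t\xi)*f$ depends holomorphically on $(t,f)\in\C\times\cR^*$ by Lemma~\ref{factorization}, because the radius $R$ can be chosen locally uniformly in $f$. Its class is $\beta$ by continuity in $t$. So we have a holomorphic action of $\C$ on $\cR^*$. It preserves $\pi_Q$, since $v\exp(t\xi)$ takes values in $Q$, and $D_Q$ is $Q$-invariant.

We now compute the generator of this action. Put $\gamma_t=\exp(t\xi)u_f\exp(-t\xi)$. At $t=0$ its two factors are $e$ and $u_f$. Let $\eta:\C\to\fu$ be the derivative of $(\gamma_t)_+$ at $t=0$. Then the generator at $f$ is $(\xi-\eta)\cdot f$. Differentiating $\gamma_t=(\gamma_t)_+(\gamma_t)_-$ and multiplying by $u_f^{-1}$ on the right, we get
$$
\xi-\Ad(u_f)\xi\ =\ \eta+\eta_-,
$$
where $\eta_-$ is holomorphic at $\infty$ and vanishes there. Hence the entire function $\xi-\eta$ is the polynomial part of $\Ad(u_f)\xi$. This proves \eqref{field}.

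The coefficients of $[\Ad(u_f)\xi]_+$ are polynomials in finitely many Taylor coefficients of $u_f$. So \eqref{field} is algebraic on $\cR^*\times\C$. Being holomorphic on $\cR^*\times\P^1$, it is algebraic there too, and $V_\xi$ is an algebraic vector field.
\end{proof}

We refer to the $V_\xi$, for $\xi\in\fl[z]$, as the \emph{dressing fields of $Q$}.

\section{Ellipticity of the spaces $\cR_\beta(Y)$}\label{elliptic}

For $f\in\cR^*$, let $\cV_Q(f)\subset T_f\cR^*$ be the vector space of values at $f$ of the dressing fields of $Q$. We first identify $\cV_Q(f)$ with a first cohomology group on $\P^1$. This reduces the question of spanning to linear algebra in the Lie algebra $\fp$.

\begin{say}{\bf The sheaves attached to $Q$.}
The infinitesimal action along $f$ gives a surjection $\fg\otimes\O_{\P^1}\to f^*T_Y$. Denote its kernel by $\fp_f$. Denote by $\cK_Q$ and $\cF_Q$ the kernel and the image of its restriction to $\fq\otimes\O_{\P^1}$. We obtain an inclusion of exact sequences
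\begin{equation}\label{diagram}
\begin{array}{ccccccccc}
0&\to&\cK_Q&\to&\fq\otimes\O_{\P^1}&\to&\cF_Q&\to&0\\
&&\cap&&\cap&&\cap&&\\
0&\to&\fp_f&\to&\fg\otimes\O_{\P^1}&\to&f^*T_Y&\to&0.
\end{array}
\end{equation}
Near $\infty$, the map $\fu\otimes\O_{\P^1}\to f^*T_Y$ is an isomorphism. So $\cF_Q=f^*T_Y$ near $\infty$, and the inclusion $\cK_Q\subset\fp_f$ induces the inclusion $\fl\subset\fp$ on the fibers at $\infty$.
\end{say}

\begin{Lemma}\label{values}
We have $\cV_Q(f)={\rm H}^0\big(\P^1,\cF_Q(-\infty)\big)$.
\end{Lemma}

\begin{proof}
Since $[\Ad(u_f)\xi]_+\in\xi+\fu[z]\subset\fq[z]$, the vector $V_\xi(f)$ is a section of $\cF_Q(-\infty)$. Conversely, let $s$ be such a section. Over the affine line we can write $s=\zeta\cdot f$ with $\zeta\in\fq[z]$. Let $\xi$ be the component of $\zeta$ in $\fl[z]$. Then $s-V_\xi(f)=\eta\cdot f$ for some $\eta\in\fu[z]$. The left hand side vanishes at $\infty$, and $\fu\otimes\O_{\P^1}\to f^*T_Y$ is an isomorphism near $\infty$. So the polynomial $\eta$ vanishes at $\infty$, and therefore $\eta=0$.
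\end{proof}

\begin{Proposition}\label{span}
There are parabolic subgroups $Q_1,\dots,Q_r$ opposite to $P$ such that
$$
T_f\cR^*\ =\ \cV_{Q_1}(f)+\dots+\cV_{Q_r}(f)\qquad\text{for every } f\in\cR^*.
$$
\end{Proposition}

\begin{proof}
The $P$-conjugates of a Levi subalgebra $\fl$ span an ideal of $\fp$. This ideal contains a Cartan subalgebra, hence every root space of $\fp$, and so it equals $\fp$. Thus we can choose $Q_1,\dots,Q_r$ opposite to $P$ such that the subalgebras $\fp\cap\fq_j$ span $\fp$.

For any $f\in\cR^*$, the map $\bigoplus_j\cK_{Q_j}\to\fp_f$ is then surjective at $\infty$. Its cokernel is therefore a torsion sheaf. Since we are on a curve, it follows that
$$
\bigoplus_j{\rm H}^1\big(\P^1,\cK_{Q_j}(-\infty)\big)\ \longrightarrow\ {\rm H}^1\big(\P^1,\fp_f(-\infty)\big)
$$
is surjective. Now twist \eqref{diagram} by $\O_{\P^1}(-\infty)$. The middle terms have no cohomology, so the connecting homomorphisms are isomorphisms
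$$
{\rm H}^0\big(\cF_{Q_j}(-\infty)\big)\cong{\rm H}^1\big(\cK_{Q_j}(-\infty)\big),\qquad
T_f\cR^*\cong{\rm H}^1\big(\fp_f(-\infty)\big).
$$
They are compatible with the inclusions in \eqref{diagram}, and we conclude by Lemma~\ref{values}.
\end{proof}

\begin{say}{\bf The center of mass.}\label{center}
The additive group acts algebraically on $\cR^*$ by $(\tau_af)(z)=f(z-a)$. Let $c_Q(f)\in\C$ be the barycenter of the divisor $\pi_Q(f)$. This is a regular function on $\cR^*$, and $c_Q(\tau_af)=c_Q(f)+a$. Setting $S_Q=c_Q^{-1}(0)$, we get an isomorphism
$$
S_Q\times\C\ \longrightarrow\ \cR^*,\qquad (f,a)\mapsto\tau_af.
$$
\end{say}

\begin{Lemma}\label{product}
There is an isomorphism $\cR^*\cong S\times\C$, where $S$ is a smooth irreducible variety of positive dimension whose tangent spaces are all spanned by complete algebraic vector fields.
\end{Lemma}

\begin{proof}
Take $S=S_{Q_1}$, and let $\rho:\cR^*\to S$ be the projection, whose fibers are the orbits of the translations. We have $\dim S\geq 1$ by Paragraph~\ref{based}. For every $Q$, the map $\rho$ restricts to an isomorphism $S_Q\to S$. The dressing fields of $Q$ are tangent to $S_Q$, since they preserve $\pi_Q$. So they induce complete algebraic vector fields on $S$.

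By Lemma~\ref{values}, $d\tau_a$ maps $\cV_Q(f)$ onto $\cV_Q(\tau_af)$. Therefore the induced fields span $d\rho(\cV_Q(f))$ at $\rho(f)$ for every $f\in\cR^*$, whether or not $f$ lies in $S_Q$. The lemma now follows from Proposition~\ref{span}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_elliptic}]
(i) By Propositions~\ref{flows} and~\ref{span}, complete algebraic vector fields span every tangent space of $\cR^*$. The locus where a given finite set of them spans is Zariski open, so finitely many suffice. Call them $V_1,\dots,V_n$.

(ii) The composition of the flows of $V_1,\dots,V_n$ is a dominating spray $\cR^*\times\C^n\to\cR^*$. To treat $\cR$, we use Gromov's device of extending a spray across a divisor by twisting with a line bundle (\cite{Gr89}).

Fix $Q$. Through \eqref{trivialization}, each $V_j$ becomes a complete algebraic vector field on $\ev^{-1}(\Omega_Q)$, tangent to the fibers of $\ev$. Let $\sigma$ be a section of $\O_Y(D_Q)$ defining $D_Q$. For $N$ large, $\sigma^NV_j$ extends to a section of $T_\cR\otimes\ev^*\O_Y(ND_Q)$ that vanishes on $\ev^{-1}(D_Q)$.

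Let $\Lambda$ be the total space of $\O_Y(-ND_Q)$. Each $\lambda\in\Lambda_y$ gives a complete vector field $\langle\lambda,\sigma^NV_j\rangle$ on $\ev^{-1}(y)$: it is a constant multiple of $V_j$ if $y\in\Omega_Q$, and zero otherwise. Together these form a complete holomorphic vector field on $\ev^*\Lambda=\cR\times_Y\Lambda$, tangent to the fibers over $\Lambda$. Its time one map, followed by the projection to $\cR$, is a holomorphic map
$$
s_j:\ \ev^*\Lambda\longrightarrow\cR,\qquad\text{with}\quad s_j(f,0)=f\quad\text{and}\quad\ev\big(s_j(f,\lambda)\big)=\ev(f).
$$
When $\ev(f)\in\Omega_Q$, the derivative of $s_j(f,\cdot)$ at $0$ has image $\C V_j(f)$.

Cover $Y$ by finitely many $G$-translates of $\Omega_Q$, and translate the maps $s_j$ accordingly. All these maps preserve $\ev$, and their line bundles are pulled back from $Y$. So they can be composed, and the result is a map $s':\ev^*\Lambda'\to\cR$, where $\Lambda'$ is the direct sum of the line bundles involved. For every $f$, the derivative of $s'(f,\cdot)$ at $0$ has image $\ker(d_f\ev)$. Since $G$ is transitive on $Y$, the map
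$$
s:\ \ev^*\Lambda'\times\fg\longrightarrow\cR,\qquad s(f,\lambda,\zeta)=\exp(\zeta)\cdot s'(f,\lambda),
$$
is a dominating spray.

(iii) Write $\cR^*=S\times\C$ as in Lemma~\ref{product}, with coordinate $t$ on the second factor. The fields $g\,\partial_t$ and $h(t)V$ are complete whenever $g\in\O(S)$, $h\in\C[t]$, and $V$ is complete on $S$. Regular functions separate the points of $S\subset\cR^*$ by Paragraph~\ref{opposite}, so they take arbitrary values on finite subsets.

Take $m$ distinct points of $S\times\C$. Using a field $g\,\partial_t$, we make their second coordinates distinct. The fields $h(t)V$ then move each point in the direction of $S$ while fixing the others, so we can also make the first coordinates distinct. At the resulting $m$-tuple, the fields of the two types span the tangent space of the configuration space of $m$ distinct points. Hence every orbit of the biholomorphism group in this configuration space is open. The configuration space is connected, so there is only one orbit.
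\end{proof}

\begin{Remark}\label{delPezzo}
Let $Y$ be the blow-up of $\P^2$ at four general points, which is an Oka manifold. Let $\beta$ be the class of the conics through these points. They form a fibration $Y\to\P^1$ with three singular fibers, each a union of two $(-1)$-curves. Since $\beta^2=0$, a morphism $\P^1\to Y$ of class $\beta$ is an isomorphism onto a smooth fiber. So the space of these morphisms is a $\PGL_2$-bundle over $\P^1$ minus three points. By Picard's theorem it is not Oka.
\end{Remark}

\section{Automorphisms of monopole spaces}\label{monopoles}

In this section $P=B$ is a Borel subgroup with unipotent radical $N$, and $X=\cR^*_\beta(G/B)$. We fix an opposite Borel subgroup $Q$, so that $L=B\cap Q$ is a maximal torus. Let $\alpha_i$ be the simple roots and $\varpi_i$ the fundamental weights. We denote by $\partial$ the locally nilpotent derivation of $\O(X)$ that generates the translations $\tau_a$.

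\begin{say}{\bf Coordinates and the symplectic form.}\label{coordinates}
Let $W_i$ be the irreducible representation of highest weight $\varpi_i$, with highest weight vector $e_i$. For $f\in X$, the composition of $f$ with $G/B\to\P(W_i)$ has a unique nowhere vanishing polynomial lift
$$
f_i:\ \C\longrightarrow W_i,\qquad f_i(z)=z^{k_i}e_i+\text{terms of lower degree},
$$
where $k_i$ depends only on $\beta$. The weight spaces of $W_i$ of weights $\varpi_i$ and $\varpi_i-\alpha_i$ are lines. We denote the corresponding coordinates of $f_i$ by $q_i$ and $p_i$, so that $q_i$ is monic of degree $k_i$. Let $w_{i,1},\dots,w_{i,k_i}$ be the roots of $q_i$, and set $y_{i,a}=p_i(w_{i,a})$.

The coefficients of the $f_i$ embed $X$ as a locally closed subvariety of an affine space. Its closure $Z$ is the \emph{zastava variety}. Let $Z^\circ\subset Z$ be the open subset where $\prod_iq_i$ has simple roots. We use the following known facts.
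\begin{itemize}
\item[(a)] The variety $Z$ is normal (\cite{BF14}).
\item[(b)] After a local ordering of the roots, the functions $w_{i,a},y_{i,a}$ are local coordinates on $Z^\circ$, and $X\cap Z^\circ$ is the locus where no $y_{i,a}$ vanishes. The set $Z^\circ$ is nonempty and meets every irreducible component of $Z\setminus X$ (\cite{FM99}, \cite{BDF16}).
\item[(c)] The variety $X$ carries a $B$-invariant algebraic symplectic form. Up to antisymmetry, the only nonzero Poisson brackets of the coordinates are among
$$
\{w_{i,a},y_{i,a}\}=c_i\,y_{i,a},\qquad
\{y_{i,a},y_{j,b}\}=c_{ij}\,\frac{y_{i,a}\,y_{j,b}}{w_{i,a}-w_{j,b}}\quad(i\neq j),
$$
where $c_i>0$ and $c_{ij}=c_{ji}$ are rational numbers (\cite{FKMM99}).
\end{itemize}
The invariance in (c) holds because the form is defined intrinsically, in terms of the pointed flag manifold and an invariant scalar product on $\fg$. In these coordinates, $\partial=\sum_{i,a}\partial/\partial w_{i,a}$.
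\end{say}

The function in the next lemma is essentially the equation of the boundary of $Z$ studied in \cite{BF14} and \cite{BDF16}. We derive the properties that we need from the facts above.

\begin{Lemma}\label{boundary}
There are a function $\Phi\in\O(Z)$ and an integer $\kappa>0$ such that $X=\{\Phi\neq0\}$ and
$$
\{g,\Phi\}\ =\ \kappa\,\Phi\,\partial g\qquad\text{for every } g\in\O(X).
$$
In particular $X$ is affine, and $\O(X)=\O(Z)[\Phi^{-1}]$.
\end{Lemma}

\begin{proof}
Choose $\kappa>0$ such that all the numbers $\kappa/c_i$ and $\kappa c_{ij}/(c_ic_j)$ are integers. The expression
$$
\Phi\ =\ \prod_{i,a}y_{i,a}^{\,\kappa/c_i}\ \prod_{i<j}\ \prod_{a,b}\,(w_{i,a}-w_{j,b})^{\kappa c_{ij}/(c_ic_j)}
$$
does not depend on the ordering of the roots, so it is a rational function on $Z$. By (c), we have $\{w_{i,a},\log\Phi\}=\kappa$, and
$$
\{\log y_{i,a},\log\Phi\}\ =\ \sum_{j\neq i}\sum_b\Big(\frac{\kappa}{c_j}\,c_{ij}-c_i\,\frac{\kappa c_{ij}}{c_ic_j}\Big)\frac{1}{w_{i,a}-w_{j,b}}\ =\ 0.
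$$
This gives the formula for $\{g,\Phi\}$. It also shows that $d\Phi/\Phi$ is a constant multiple of the contraction of the symplectic form with $\partial$. So $d\Phi/\Phi$ is regular on $X$, and $\Phi$ has neither zeros nor poles on $X$.

By (b), every component of $Z\setminus X$ is a divisor along which $\Phi$ vanishes. By (a), $\Phi$ is then regular on $Z$, and its zero set is $Z\setminus X$.
\end{proof}

By \cite[Theorem 3]{AFHKS23}, the product of $\C$ with a Stein manifold whose tangent spaces are spanned by complete vector fields has the density property. The algebraic version, which we need, follows from a bracket computation of the kind used in \cite{Va01} and \cite{KK08}.

\begin{proof}[Proof of Theorem~\ref{main_density}(i)]
Write $X=S\times\C$ as in Lemma~\ref{product}, with coordinate $t$ on $\C$. The variety $S$ is affine by Lemma~\ref{boundary}. Let $\fL\subset\Vect(X)$ be the Lie algebra generated by the complete algebraic vector fields.

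Let $V$ be a complete algebraic vector field on $S$, and let $g\in\O(S)$ and $n\geq 0$. The four fields on the left hand side of
$$
[g\,\partial_t,\ t^{n+1}V]-[gt\,\partial_t,\ t^nV]\ =\ g\,t^nV
$$
are complete. Hence $\O(X)V\subset\fL$. For $h\in\O(X)$ we then have
$$
h\,V(g)\,\partial_t\ =\ [hV,\ g\,\partial_t]+g\,(\partial_th)\,V\ \in\ \fL.
$$
As $V$ and $g$ vary, the functions $V(g)$ have no common zero, because $S$ is affine of positive dimension and the fields $V$ span its tangent spaces. So $\O(X)\partial_t\subset\fL$. The fields $V$ and $\partial_t$ span every tangent space of the affine variety $X$. They therefore generate the module $\Vect(X)$, and $\fL=\Vect(X)$.
\end{proof}

Let $A\subset\O(X)$ be the subalgebra generated by the coefficients of the polynomials $q_i$.

\begin{Lemma}\label{complete_functions}
For every $n\in N$, the translate $n\cdot A$ consists of complete functions, and $\partial$ maps it onto itself. These translates generate the algebra $\O(Z)$.
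\end{Lemma}

\begin{proof}
We first write the dressing flows of $Q$ in coordinates. Let $\ell=\exp(t\xi)$ and $f'=v\ell f$ be as in Proposition~\ref{flows}. The map $\varpi_i(\ell)^{-1}v\ell f_i$ is an entire nowhere vanishing lift of $f'$ to $W_i$, and its coordinate of weight $\varpi_i$ is $q_i$. So the monic polynomials $q'_i$ and $q_i$ have the same divisor and are equal. It follows that this lift is $f_i'$. Looking at the weight $\varpi_i-\alpha_i$, we see that $p_i'-\alpha_i(\ell)^{-1}p_i$ is the product of $q_i$ with an entire function. Therefore
$$
V_\xi(w_{i,a})=0,\qquad V_\xi(y_{i,a})=-\alpha_i\big(\xi(w_{i,a})\big)\,y_{i,a}.
$$

Let $H=\sum_aw_{i,a}^m$, with $m\geq 1$. By (c), $\{H,\cdot\}=V_\xi$, where $\xi$ is determined by $\alpha_j(\xi(z))=-\delta_{ij}\,m\,c_i\,z^{m-1}$. So these power sums are complete. They Poisson commute and generate $A$. The Hamiltonian vector field of a polynomial in them is a combination of their commuting fields, with coefficients that are constant along all the flows. Hence every element of $A$ is complete.

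The algebra $A$ is stable under $\partial$. It contains the barycenter $c$ of the $w_{i,a}$, which satisfies $\partial c=1$. Since $\partial$ is locally nilpotent, $A$ is a polynomial ring in $c$ over the kernel of $\partial_{|A}$, and so $\partial A=A$. The group $N$ preserves the symplectic form and commutes with the translations, so both properties pass to $n\cdot A$.

Finally, $(nf)_i=nf_i$ for $n\in N$. The linear form on $W_i$ that gives $q_i$ is a lowest weight vector of $W_i^*$, so its $N$-translates span $W_i^*$. Thus every coefficient of $f_i$ is a linear combination of elements of the algebras $n\cdot A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_hamiltonian}]
Let $\mathfrak{H}\subset\O(X)$ be the Lie algebra generated by the complete functions, and consider the vector space
$$
M\ =\ \big\{g\in\O(X)\ \big|\ \Phi^jg\in\mathfrak{H}\text{ for every } j\in\Z\big\}\ \subset\ \mathfrak{H}.
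$$
We will show that $M$ is a subalgebra that contains a set of generators of $\O(X)$.

By Lemma~\ref{boundary}, $\partial\Phi=0$, and the Hamiltonian vector field of $\Phi^j$ is a constant multiple of $\Phi^j\partial$. So every power $\Phi^j$ is complete, and lies in $M$. Now let $g\in n\cdot A$. By Lemma~\ref{complete_functions}, $g$ is complete, and $g=\partial\tilde g$ for some complete $\tilde g$. Then
$$
\kappa j\,\Phi^jg\ =\ \{\tilde g,\Phi^j\}\ \in\ \mathfrak{H},
$$
and so $n\cdot A\subset M$. In particular $\C[c]\subset M$, where $c\in A$ is the barycenter.

For $g,h\in M$ and $i,j\in\Z$, the Lie algebra $\mathfrak{H}$ contains
$$
\{\Phi^ig,\Phi^jh\}\ =\ \Phi^{i+j}\big(\{g,h\}+\kappa j\,h\,\partial g-\kappa i\,g\,\partial h\big).
$$
Subtracting the same expression for the pair $(i+1,j-1)$, we get $\kappa\,\Phi^{i+j}\partial(gh)$. Hence
\begin{equation}\label{derivative}
\partial(gh)\in M\qquad\text{for all } g,h\in M.
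\end{equation}
Taking $g=1$ shows that $\partial M\subset M$.

We claim that $c^mh\in M$ for all $h\in M$ and $m\geq 0$. We argue by induction on the least $l$ with $\partial^lh=0$, the case $l=0$ being trivial. In the identity
$$
(m+1)\,c^mh\ =\ \partial(c^{m+1}h)-c^{m+1}\partial h,
$$
the first term on the right lies in $M$ by \eqref{derivative}, and the second by the induction hypothesis applied to $\partial h$. This proves the claim.

For $g,h\in M$, the claim and \eqref{derivative} now give
$$
gh\ =\ \partial\big((cg)\,h\big)-c\,\partial(gh)\ \in\ M.
$$
So $M$ is a subalgebra containing $\Phi^{-1}$ and all the translates $n\cdot A$. By Lemmas~\ref{boundary} and~\ref{complete_functions}, $M=\O(X)$.
\end{proof}

\section{Automorphisms of the space of rational maps}\label{rational}

In this section $X=\Rat_d$, with $d\geq 1$. We no longer have the product decomposition of Lemma~\ref{product}. We follow the strategy of Kaliman and Kutzschebauch \cite{KK08}: find one nonzero $\O(X)$-module inside the Lie algebra $\fL$ generated by the complete algebraic vector fields, and then enlarge it.

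\begin{say}{\bf Fibers over a point of the target.}\label{fibers}
For a point $y$ of the target, consider the morphism
$$
\pi_y:\ X\longrightarrow|\O_{\P^1}(d)|,\qquad f\mapsto f^*y.
$$
The tangent space $T_fX={\rm H}^0(\P^1,f^*T_{\P^1})$ is the space of sections of a line bundle of degree $2d$, and $\ker(d_f\pi_y)$ consists of the sections that vanish on $f^*y$. The divisors $f^*y$ have degree $d$ and are pairwise disjoint. So the kernels for any two distinct points $y$ span $T_fX$, and the kernels for any three distinct points have zero intersection.

Choose a coordinate on the target with $y=\infty$, and any coordinate $z$ on the source. Write $f=p/q$, let $b$ be the coefficient of $z^d$ in $q$, and put
$$
\nu\ =\ b^{2d}/\Res(p,q)\ \in\ \O(X).
$$
On the open set $\{\nu\neq 0\}$ we can write uniquely
$$
f\ =\ a+\frac{r}{q},\qquad a\in\C,\quad q=z^d+\sum_{j<d}b_jz^j,\quad r\in\big(\C[z]/(q)\big)^\times,
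$$
where $r$ is represented by a polynomial of degree less than $d$. Then $\nu=\pm1/\det(r)$. Here and below, determinants and traces refer to multiplication in $\C[z]/(q)$.

For $h\in\C[z]$, let $\theta_h$ be the algebraic vector field on $\{\nu\neq0\}$ whose flow fixes $a$ and $q$, and sends
$$
r\ \mapsto\ \exp\Big(t\Big(h-\frac{\tr h}{d}\Big)\Big)\,r.
$$
This is the flow of Paragraph~\ref{intro_dressing}, corrected so as to preserve $\nu$. For $m$ large, $\nu^m\theta_h$ extends to an algebraic vector field $\Theta_h$ on $X$ that vanishes on $\{\nu=0\}$. It is complete, because $\theta_h$ is complete and $\theta_h(\nu)=0$.

Let $E_y$ and $H_y$ be the complete fields that generate $f\mapsto f+t$ and $f\mapsto e^tf$. We record two properties that are clear from the formulas.
\begin{itemize}
\item[(1)] The fields $\Theta_h$, $E_y$ and $H_y$ span $\ker(d\pi_y)$ at every point of $\{\nu\neq0\}$.
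\item[(2)] The functions $\nu$ and $\nu b_j$ are regular on $X$, and are killed by $E_y$ and by all the $\Theta_h$.
\end{itemize}
Given $f$ and $y$, we can choose the source coordinate so that $\nu(f)\neq0$. Applying (1) to two points $y$, we find that complete algebraic vector fields span every tangent space of $X$.
\end{say}

The next lemma uses two opposite unipotent subgroups, as in \cite{KK08} and \cite{DDK10}.

\begin{Lemma}\label{module}
There is a nonzero $W\in\Vect(X)$ such that $\O(X)W\subset\fL$.
\end{Lemma}

\begin{proof}
The group $\Gamma=\PGL_2$ acts freely on $X$ by composition on the left. Let $E$ and $F$ be the vector fields given by its upper and lower unipotent subgroups. We claim that the products $gh$, with $g\in\ker E$ and $h\in\ker F$, span $\O(X)$.

By Luna's slice theorem \cite{Lu73}, $X\to X/\Gamma$ is a principal bundle over an affine variety. The derivations $E$ and $F$ are linear over $\O(X/\Gamma)$, and their kernels commute with flat base change. So the claim may be checked after the faithfully flat base change $X\to X/\Gamma$, which trivializes the bundle. It is therefore enough to treat $\Gamma$ acting on itself.

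The ring $\O(\Gamma)$ is spanned by the monomials of even degree in the entries of a matrix of determinant $1$. The two kernels contain the monomials of even degree in the second row and in the first row, respectively. A monomial of even degree has either even degree in each row, or odd degree in each row. In the second case, multiplying it by the determinant expresses it through monomials of the first kind. This proves the claim.

The orbits of $\Gamma$ are closed, so $\O(X)$ surjects onto $\O(\Gamma)$, and hence contains a copy of the adjoint representation. Let $\varphi$ be a nonzero vector of weight zero in this copy. Then $E^2\varphi=F^2\varphi=0$ and $E\varphi\neq0$. For $g\in\ker E$ and $h\in\ker F$, the fields $gE$, $\varphi gE$, $hF$ and $\varphi hF$ are complete, because their coefficients are affine functions of time along the orbits of $E$ or $F$. We have
$$
[gE,\ \varphi hF]-[\varphi gE,\ hF]\ =\ gh\,W,\qquad\text{where}\quad W=E(\varphi)F+F(\varphi)E.
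$$
By the claim, $\O(X)W\subset\fL$. The field $W$ is nonzero, since $E$ and $F$ are linearly independent at every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_density}(ii)]
Let $\fM$ be the largest $\O(X)$-submodule of $\Vect(X)$ contained in $\fL$. It contains the field $W$ of Lemma~\ref{module}. For $V\in\fL$, $W'\in\fM$ and $g\in\O(X)$, we have
$$
g[V,W']\ =\ [V,gW']-V(g)W'\ \in\ \fL.
$$
Thus $[\fL,\fM]\subset\fM$. If moreover $V$ is complete and $V(g)=0$, then $gV$ is complete, and so
\begin{equation}\label{enlarge}
W(g)\,V\ =\ g[V,W]-[gV,W]\ \in\ \fM.
\end{equation}

Let $K$ be the function field of $X$. We show that $\fM$ spans all rational vector fields over $K$. By Paragraph~\ref{fibers}, $d\pi_y(W)$ vanishes identically for at most two points $y$. Let $y$ be any other point. Then $W(b_j)\neq0$ for some $j$, so $W$ does not kill both $\nu$ and $\nu b_j$. By (2) and \eqref{enlarge}, $K\fM$ contains $E_y$ and all the fields $\Theta_h$ attached to $y$.

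The fields $E_y$ for three distinct points $y$ span the Lie algebra of $\Gamma$. So $K\fM$ also contains every $H_y$. By (1), it contains the kernel of $d\pi_y$ at the generic point, for all but at most two points $y$. Two of these kernels span the tangent space, and hence $K\fM=K\Vect(X)$.

It follows that the ideal
$$
I\ =\ \big\{g\in\O(X)\ \big|\ g\Vect(X)\subset\fM\big\}
$$
is nonzero. For $g\in I$, $V\in\fL$ and $W'\in\Vect(X)$, we have
$$
V(g)W'\ =\ [V,gW']-g[V,W']\ \in\ \fM.
$$
So $I$ is stable under $\fL$. The complete algebraic vector fields span every tangent space of the affine variety $X$, and so they generate the module $\Vect(X)$. Therefore $I$ is stable under all algebraic vector fields. At any given point, some iterated derivative of a nonzero element of $I$ does not vanish. Hence $I=\O(X)$, and $\fL=\Vect(X)$.
\end{proof}

\begin{Remark}
Theorem~\ref{main_density}(ii) does not extend to $\cR_\beta(Y)$ for every flag manifold, because this space need not be Stein. For $Y=\P^n$ with $n\geq2$, it is the complement of a subset of codimension $n$ in a projective space, and all its holomorphic functions are constant. We do not know whether $\cR_\beta(Y)$ has the density property whenever it is affine.
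\end{Remark}

\end{document}
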